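\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\diff}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Stability of the small contact sub-Riemannian caustic\\ in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the exponential map of a generic contact sub-Riemannian manifold at the first conjugate points of short geodesics. In dimension at most $9$ we prove that its singularities are Lagrange stable at every base point. In arbitrary dimension we prove the same outside the codimension $3$ set where the two largest nilpotent invariants coincide. In both cases we give a list containing all the types that can appear. The numbers $9$ and $3$ are optimal: on every contact manifold of dimension at least $11$, there is an open set of metrics for which stability fails along a submanifold of codimension $3$.
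\end{abstract}

\section{Introduction}

Let $(M,\Delta)$ be a smooth contact manifold of dimension $d=2n+1\geq 3$, and let $g$ be a smooth scalar product on the distribution $\Delta$. Denote by $H$ the function on $T^*M$ equal to half the squared norm of the restriction of a covector to $\Delta$. Geodesics are the projections of the integral curves of $\vec H$ (see \cite{ABB}). The \emph{exponential} $\E_q$ at $q\in M$ sends $p\in T_q^*M$ to the projection of $\e^{\vec H}(p)$. It is a Lagrangian map, and its critical values form the \emph{caustic} at $q$. This set accumulates at $q$ itself, so the singularities of $\E_q$ are part of the local geometry of $M$.

In dimension $3$ the small caustic was described by Agrachev \cite{A} and by El-Alaoui, Gauthier and Kupka \cite{EGK}. Its structure is now known at every point of a generic manifold, see \cite{ACGZ,BGR}. Charlot \cite{C} treated generic points of $4$-dimensional quasi-contact structures. The work closest to ours is that of Sacchelli \cite{S}, who found that the first conjugate time can be double when $d\geq5$, and obtained the following result for $d=5$ \cite[Theorems 1.3 and 5.2]{S}. For a generic structure, and for $q$ outside a stratified subset of codimension $1$, the singularities of $\E_q$ at the first conjugate points near $q$ are stable, of type $A_2,A_3,A_4,A_5$ or $D_4^+$. We know of no such result at the exceptional points in dimension $5$, or at any point in dimension $7$ and above.

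The proof in \cite{S} expands the exponential to third order and checks the singularities by computer algebra. Two obstacles prevent a direct extension. The exceptional points are those where the computed terms degenerate. Moreover, from dimension $6$ on, Lagrangian singularities have moduli and generic Lagrangian maps need not be stable. In this paper we determine the dimensions in which stability holds at every point, and the codimension of the exceptional set in all the others.

\subsection{Short geodesics and Lagrangian singularities}

\paragraph{Conventions.} The distribution $\Delta$ is fixed. A property is \emph{generic} if it holds for a residual set of metrics $g$ in the Whitney $C^\infty$ topology. A \emph{stratified subset of codimension $c$} is locally a finite union of submanifolds of codimension at least $c$.

If $\Delta=\ker\omega$ near $q$, the form $\diff\omega|_{\Delta_q}$ has eigenvalues $\pm ib_1,\dots,\pm ib_n$ with respect to $g$, where $b_1\geq\dots\geq b_n>0$. The $b_j$ are the \emph{nilpotent invariants} at $q$. They are defined up to a common factor, and we take $b_1=1$. We set
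\[
\mathfrak S=\{q\in M\mid b_1=b_2\},
\]
which is empty for $n=1$. For generic $g$, it is a closed stratified subset of codimension $3$ (see \cite{C} and \cite[Section 3.1]{S}).

A covector $p\in T^*_qM$ is \emph{unit} if $H(p)=1/2$. Its \emph{first conjugate time} $t_c(p)$ is the smallest $t>0$ such that $tp$ is a critical point of $\E_q$.

\paragraph{Types and stability.} We use the following facts from \cite[Chapters 15--21]{AGV}, \cite{Ar} and \cite[Chapter 5]{IRRT}. A Lagrangian germ is given by a generating family $F(y,\xi)$, where $\xi\in\R^d$ are coordinates on the target and $y$ are auxiliary variables. Put $f=F(\cdot,0)-F(0,0)$. Let $\mathcal O$ be the ring of germs in $y$, $\m$ its maximal ideal, $I_f$ the ideal generated by the partial derivatives of $f$, and $\mu=\dim\mathcal O/I_f$. The Lagrangian germ is \emph{Lagrange stable} if and only if
\begin{equation}\label{E:versal}
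\mathcal O=I_f+\mathrm{Span}_\R\{1,\partial_{\xi_1}F(\cdot,0),\dots,\partial_{\xi_d}F(\cdot,0)\}.
\end{equation}
In particular, a stable germ has $\mu\leq d+1$. The \emph{type} of the germ is the class of $f$ in Arnold's classification, up to changes of variables and addition of nondegenerate quadratic forms in new variables. The \emph{corank} is that of the Hessian of $f$. We need the following types; each symbol covers all its real forms.
\begin{equation}\label{E:table}
\begin{array}{l|c|c}
\text{type}&\mu&\text{codimension in }\m^2\\ \hline
A_j\ (j\geq2),\quad D_j\ (j\geq 4),\quad E_6,\ E_7,\ E_8&\text{the subscript}&\mu-1\\
P_8,\ P_9,\ X_9,\ P_{10},\ Q_{10},\ R_{10},\ X_{10},\ J_{10}&\text{the subscript}&\mu-2\\
\widetilde Y_r:\ \pm(y_1^2+y_2^2)^2+a y_1^r\quad(r\geq5,\ a\neq0)&2r+1&\mu-2
\end{array}
\end{equation}
Here $R_{10}$ stands for $T_{3,4,4}$. Each type is a semialgebraic set of jets. For $c\leq 8$, the degenerate germs that do not belong to a type of codimension at most $c$ in \eqref{E:table} form a set of codimension greater than $c$.

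\begin{definition}
The caustic at $q$ is \emph{stable near its origin} if there is $\eps_0>0$ such that, for every unit $p\in T_q^*M$ with $t_c(p)<\eps_0$, the germ of $\E_q$ at $t_c(p)p$ is Lagrange stable. It \emph{has only} certain types if, for $\eps_0$ small enough, all these germs are of those types.
\end{definition}

This is the property established in \cite[Theorem 5.2]{S}. It concerns the germs at critical covectors. It says nothing about self-intersections of the caustic, or about its germ at $q$, which has moduli already in dimension $3$ \cite{ACGZ}.

\subsection{Stability in arbitrary dimension}

\begin{theorem}\label{T:main}
Let $g$ be a generic metric on a contact manifold $(M,\Delta)$ of dimension $2n+1$.
\begin{enumerate}
\item[(i)] If $2n+1\leq 9$, then at every point of $M$ the caustic is stable near its origin, and has only types of codimension at most $2n$ in \eqref{E:table}.
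\item[(ii)] In any dimension, at every point of $M\setminus\mathfrak S$ the caustic is stable near its origin, and has only the types
\[
A_j\ (2\leq j\leq 2n+1),\quad D_4^\pm,\ D_5\ (n\geq2),\quad E_6\ (n\geq3),\quad X_9\ (n\geq4),\quad \widetilde Y_r\ (5\leq r\leq n).
\]
\end{enumerate}
\end{theorem}

We do not claim that each listed type occurs. In dimension $5$ the theorem removes the exceptional set of \cite{S}, and the list found there is recovered at the same time.

\begin{corollary}\label{C:five}
On a generic $5$-dimensional contact sub-Riemannian manifold, the caustic at every point is stable near its origin and has only the types $A_2,A_3,A_4,A_5,D_4^\pm,D_5$. Outside a stratified subset of codimension $1$, the types $D_4^-$ and $D_5$ do not appear.
\end{corollary}

Neither the bound on the dimension in (i) nor the codimension of the exceptional set in (ii) can be improved.

\begin{theorem}\label{T:sharp}
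Let $(M,\Delta)$ be a contact manifold of dimension $2n+1\geq 11$. There is a nonempty $C^1$-open set of metrics, for each of which $\mathfrak S$ contains a nonempty submanifold of codimension $3$ in $M$ at whose points the caustic is not stable near its origin.
\end{theorem}

The threshold has the following explanation. The first singularities with more than one modulus have corank four and codimension $10$. Up to dilations, the short geodesics from a point depend on $2n$ parameters, so they can meet these singularities in a persistent way only if $2n\geq10$.

Perturbing a metric in order to control the jets of its exponential is a classical method in Riemannian geometry, for a fixed base point \cite{W,K,JM}. Here the base point is arbitrary and the conjugate points tend to it, so that the perturbations act less and less on them. We deal with this by adapting the inductive scheme behind Tougeron's theorem that finite determinacy holds in general \cite{T}.

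\subsection{Content}

Section~\ref{S:extremals} sets up dilations and the nilpotent approximation. Section~\ref{S:conj} gives a generating family for the exponential near the first conjugate time. Section~\ref{S:pert} shows that generically, at every base point, the short geodesics avoid any given set of singularities of codimension $d$. Theorem~\ref{T:main} and Corollary~\ref{C:five} are proved in Section~\ref{S:stab}, and Theorem~\ref{T:sharp} in Section~\ref{S:unstable}. A computation on cubic forms is left to the appendix.

\section{Normal extremals}\label{S:extremals}

\subsection{Darboux charts and dilations}

In a Darboux chart, $\Delta$ is the left-invariant distribution of the Heisenberg group $\C^n\times\R$. We write $(x,z)$ for points, $(\zeta,\lambda)$ for covectors, and $\la\cdot,\cdot\ra$ for the real scalar product. The function $h=\zeta+\frac i2\lambda x$ is left-invariant. A metric amounts to a field $G$ of positive definite real quadratic forms on $\C^n$, with
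\[
H_G=\tfrac12\,G(x,z)(h).
\]
We always bring the base point to $0$ by a left translation. We then write $\E^G$ for the exponential and $(h,\lambda)$ for a covector at $0$.

Let $\delta_\eps(x,z)=(\eps x,\eps^2z)$ and $G^\eps=G\circ\delta_\eps$. Then
\begin{equation}\label{E:dilation}
\E^G(\eps h,\lambda)=\delta_\eps\,\E^{G^\eps}(h,\lambda).
\end{equation}
The generating families of the two sides correspond up to the factor $\eps^2$. Hence the two germs have the same type, and one is stable if and only if the other is.

Give $x$ the weight $1$ and $z$ the weight $2$. Let $J^l$ be the space of polynomial fields of weighted degree at most $l$ with positive definite constant term, and let $j^lG\in J^l$ be the weighted Taylor polynomial of $G$. On every bounded set and in every $C^r$ norm,
\begin{equation}\label{E:taylor}
G^\eps-(j^lG)^\eps=O(\eps^{l+1}).
\end{equation}
The family $G^\eps$ is smooth at $\eps=0$. We write $j^1G=G(0)+G^{(1)}$, where $G^{(1)}$ is linear in $x$.

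\subsection{Variation of the action}

Consider a family of Hamiltonians, and for each of them an extremal defined on $[0,t]$ and starting in $T_0^*M$. The final time $t$ may vary. The action $\mathcal A=\int(p\,\diff q-H\,\diff t)$ satisfies the classical formula
\begin{equation}\label{E:variation}
\delta\mathcal A=\la p,\delta q\ra-H\,\delta t-\int_0^t\delta H,
\end{equation}
where $(q,p)$ is the end point of the extremal. Our Hamiltonians are quadratic in $p$, so $\mathcal A=tH$. In particular $p\,\diff q=\diff H$ on the Lagrangian submanifold $\e^{\vec H}(T_0^*M)$.

\subsection{The nilpotent approximation}

By Williamson's normal form, a linear change of $x$ and a rescaling of $z$ give \emph{normalized coordinates}, in which
\[
h_j=\zeta_j+\tfrac i2\lambda b_jx_j,\qquad G(0)(h)=|h|^2,\qquad 1=b_1\geq\dots\geq b_n>0.
\]
The map $(x,z)\mapsto(\bar x,-z)$ preserves this form and changes the sign of $\lambda$. For the constant field $G^0=G(0)$, the function $\lambda$ is a first integral and
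\begin{equation}\label{E:nilpotent}
\begin{gathered}
h_j(t)=\e^{i\lambda b_jt}h_j(0),\qquad x_j(t)=\frac{\e^{i\lambda b_jt}-1}{i\lambda b_j}h_j(0),\qquad \zeta_j(t)=\frac{\e^{i\lambda b_jt}+1}{2}h_j(0),\\
\dot z(t)=\sum_j\frac{1-\cos\lambda b_jt}{2\lambda}|h_j(0)|^2.
\end{gathered}
\end{equation}

\begin{lemma}\label{L:nilpotent}
Let $h\neq0$. The geodesic of $G^0$ with initial covector $(h,\lambda)$ is injective. If $|\lambda|<2\pi$, then $(h,\lambda)$ is a regular point of $\E^{G^0}$.
\end{lemma}

\begin{proof}
If $\lambda=0$ the geodesic is a line, and otherwise $z(t)$ is strictly monotone. For $|\lambda|<2\pi$, formulas \eqref{E:nilpotent} show that $(x,\lambda)$ are coordinates on $\e^{\vec H}(T_0^*M)$. They give Gaveau's generating family \cite{G}, with auxiliary variable $\lambda$:
\[
\lambda z+\sum_j\rho(\lambda b_j)|x_j|^2,\qquad \rho(\theta)=\frac\theta4\cot\frac\theta2.
\]
We have $\rho''<0$ on $(-2\pi,2\pi)$ and $x\neq0$, so the critical point in $\lambda$ is nondegenerate.
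\end{proof}

\section{Conjugate time}\label{S:conj}

In this section we use normalized coordinates. We denote by $m$ the number of indices $j$ with $b_j=1$, and write $x=(x',x'')\in\C^m\times\C^{n-m}$, and likewise for $h$ and $\zeta$. By the symmetry above it is enough to consider $\lambda>0$.

\subsection{A generating family near the first conjugate time}

Let $\Lambda^\eps$ be the image of $T^*_0M$ under the time one flow of $H_{G^\eps}$. By \eqref{E:nilpotent}, for $\lambda$ near $2\pi$ the functions
\[
u=\zeta',\qquad v=x'',\qquad \lambda
\]
are coordinates on $\Lambda^0$. On any compact part, they remain coordinates on $\Lambda^\eps$ for small $\eps$. The function $S^\eps=H-\lambda z-\la u,x'\ra$ on $\Lambda^\eps$ has differential $-\la x',\diff u\ra+\la\zeta'',\diff v\ra-z\,\diff\lambda$. Hence
\begin{equation}\label{E:family}
\lambda z+\la u,x'\ra+S^\eps(u,v,\lambda)
\end{equation}
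is a generating family of $\Lambda^\eps$, with auxiliary variables $(u,\lambda)$. Formulas \eqref{E:variation} and \eqref{E:nilpotent} give
\begin{equation}\label{E:S}
S^\eps=-T(\lambda)|u|^2+R(\lambda,v)+\eps S^1+O(\eps^2),
\end{equation}
where
\[
T(\lambda)=\frac{\tan(\lambda/2)}\lambda,\qquad R(\lambda,v)=\sum_{j>m}\rho(\lambda b_j)|v_j|^2,\qquad S^1=-\frac12\int_0^1G^{(1)}(x(t))(h(t))\,\diff t.
\]
The integral is taken along the extremal of $G^0$ with end point $(u,v,\lambda)$, so $S^1$ is a cubic form in $(u,v)$. Note that $T(2\pi)=0$, $T'(2\pi)=1/4\pi$, and $\partial_\lambda^2R<0$ for $v\neq0$.

\begin{proposition}\label{P:time}
For each $\delta>0$ there is $\eps_0>0$ with the following properties.
\begin{enumerate}
\item[(a)] The map $\E^G$ is regular at $(h,\lambda)$ if $0<|h|<\eps_0$ and $|\lambda|\leq2\pi-\delta$.
\item[(b)] If $p=(h,h_0)$ is a unit covector and $t_c(p)<\eps_0$, then $\big|t_c(p)|h_0|-2\pi\big|\leq\delta$.
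\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma~\ref{L:nilpotent} and \eqref{E:dilation}, since $\{|h|=1,\ |\lambda|\leq2\pi-\delta\}$ is compact. It gives the lower bound in (b), and shows that $|h_0|$ is large when $t_c(p)$ is small.

For the upper bound, take $\delta$ small and consider the Hessian of $S^0$ in $(u,\lambda)$. The $u$-space is a hyperplane of dimension at least $2$. On it the Hessian is positive definite if $\lambda=2\pi-\delta$ and negative definite if $\lambda=2\pi+\delta$. So the second smallest eigenvalue of the Hessian has opposite signs at the two ends of the segment of initial covectors
\[
\{\tau(h,2\pi)\mid |\tau-1|\leq\delta/2\pi\}.
\]
The same holds for $S^\eps$ with $\eps$ small, uniformly in $|h|=1$. The segment therefore contains a critical point of $\E^{G^\eps}$. Taking $\eps=2\pi/h_0$ in \eqref{E:dilation} gives $t_c(p)h_0\leq2\pi+\delta$.
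\end{proof}

\subsection{Reduction near $u=0$}

The covectors near $u=0$ are those for which the double conjugate time of \cite{S} appears. Suppose that $m<n$, that $v$ stays in a compact set not containing $0$, and that $(u,\lambda)$ is near $(0,2\pi)$. Since $\partial_\lambda^2R<0$, we can replace the coordinate $z$ by $\nu$, defined by $z=-\partial_\lambda R(\nu,v)$. We can also eliminate $\lambda$ from \eqref{E:family} by taking the nondegenerate maximum in $\lambda$. This gives a generating family
\begin{equation}\label{E:reduced}
\la u,x'\ra+\varphi^\eps(u;v,\nu),
\end{equation}
smooth in $\eps$, with auxiliary variable $u$. The points of $\Lambda^\eps$ are now parametrized by $(u_0,v,\nu)$. The function germ at such a point is
\[
f(w)=\varphi^\eps(u_0+w;v,\nu)-(\text{its affine part at }w=0).
\]

\begin{proposition}\label{P:expansion}
We have $\varphi^\eps=\varphi^0+\eps\varphi^1+O(\eps^2)$, where $\varphi^0$ is a smooth function of $(|u|^2,v,\nu)$. Modulo affine functions of $u$,
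\begin{align*}
\varphi^0&=-T(\nu)|u|^2+c(v,\nu)|u|^4+O(|u|^6),\\
\varphi^1|_{\nu=2\pi}&=L(v)(u)+a(v)|u|^2+C(u)+\la e(v),u\ra|u|^2+O(|u|^4).
\end{align*}
The function $c(v)=c(v,2\pi)$ is positive and homogeneous of degree $-2$. The real quadratic form $L(v)$ is linear in $v$, the form $C$ is cubic, and $a,e$ are smooth. For fixed $m$, the data $c,L,C$ depend continuously on $(b,G^{(1)})$.

For given $b$, one can choose $G^{(1)}$ so that $L$ is any prescribed real linear map and $C$ is any prescribed sum of products of a Hermitian form and a real linear form.
\end{proposition}

\begin{proof}
For $\eps=0$ the maximizing $\lambda$ is a smooth function of $(|u|^2,v,\nu)$, equal to $\nu+T'(\nu)|u|^2/\partial^2_\lambda R+O(|u|^4)$. This gives $\varphi^0$, with $c=-T'(\nu)^2/(2\partial_\lambda^2R(\nu,v))$. The function $\varphi^1$ is $S^1$ evaluated at this $\lambda$. Let $L(v)(u)$ and $C(u)$ be the terms of degree $2$ and $3$ in $u$ of $S^1(u,v,2\pi)$. The terms of degree $0$ and $1$ produce $a$ and $e$ through their dependence on $\lambda$.

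For the last statement take $\lambda=2\pi$ and put $\theta_j=2\pi b_j$. Then
\[
h'(t)=\e^{2\pi it}u,\qquad x'(t)=\frac{\e^{2\pi it}-1}{2\pi i}u,\qquad x_j(t)=\frac{\e^{i\theta_jt}-1}{\e^{i\theta_j}-1}v_j\quad(j>m).
\]
Let $\ell$ be a real linear form and $B$ a Hermitian form on $\C^m$. The choice $G^{(1)}=-2\ell(x)B(h')$ gives $S^1=\ell(\int_0^1x)\,B(u)$. Now $\int_0^1x'=iu/2\pi$, and $\int_0^1x_j$ is a nonzero multiple of $v_j$ because $|\e^{i\theta_j}-1|<\theta_j$. This realizes $C$ and the Hermitian part of $L$.

If instead $B$ is a complex quadratic form and $j>m$, the choices $G^{(1)}=-2\,\mathrm{Re}(x_jB(h'))$ and $G^{(1)}=-2\,\mathrm{Re}(\bar x_jB(h'))$ give
\[
S^1=\mathrm{Re}\frac{v_jB(u)}{i(4\pi+\theta_j)}\qquad\text{and}\qquad S^1=\mathrm{Re}\frac{\bar v_jB(u)}{i(4\pi-\theta_j)}.
\]
These realize the remaining part of $L$.
\end{proof}

We write $L^\circ(v)$ for the traceless part of $L(v)$. The next lemma will be used to recognize first conjugate points.

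\begin{lemma}\label{L:first}
Let $\eps$ and $(u_0,\nu-2\pi)$ be small enough, and suppose that the Hessian of $\varphi^\eps$ in $u$ is zero at $(u_0,v,\nu)$. Let $p$ be the corresponding initial covector. Then $\E^{G^\eps}$ is regular at $\tau p$ for $0<\tau<1$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. For $\tau\leq1-\delta$, use Proposition~\ref{P:time}(a). For $\tau\in[1-\delta,1]$, let $\mathcal H(\tau)$ be the Hessian of $\varphi^\eps$ at the point of $\Lambda^\eps$ corresponding to $\tau p$. When $\eps=0$ and $(u_0,\nu)=(0,2\pi)$, we have $\mathcal H(\tau)=-2T(2\pi\tau)\,\mathrm{Id}$, whose derivative is negative definite. By continuity $\mathcal H'(\tau)$ is negative definite in our situation too. Since $\mathcal H(1)=0$, the form $\mathcal H(\tau)$ is positive definite for $\tau<1$.
\end{proof}

\subsection{Singularities at the points of $M\setminus\mathfrak S$}

Call a germ \emph{tame} if it has corank $1$, or if it has corank $2$ and reduces to a function of two variables in $\m^3$ whose Taylor term of degree four is positive definite.

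\begin{proposition}\label{P:tame}
If $m=1$ and $t_c(p)$ is small enough, then the germ of $\E^G$ at $t_c(p)p$ is tame.
\end{proposition}

\begin{proof}
Take a sequence of unit covectors with $\eps=t_c(p)\to0$. By \eqref{E:dilation} and Proposition~\ref{P:time}, after extraction the corresponding points of $\Lambda^\eps$ converge to a point $(u,v,2\pi)$ of $\Lambda^0$ with $(u,v)\neq0$.

If $u\neq0$, the Hessian of $S^0$ in the three variables $(u,\lambda)$ has rank $2$ at this point. Indeed its $uu$ block vanishes and its $u\lambda$ block is $-u/2\pi$. So the corank is eventually $1$.

If $u=0$, then $v\neq0$ and \eqref{E:reduced} applies. The germ $f$ has two variables, and its term of degree four tends to $c(v)|w|^4$.
\end{proof}

\section{Perturbations of the metric}\label{S:pert}

We return to the standard Darboux coordinates. We put $k=d+2$ and $\mathcal J=\m^2/\m^{k+1}$, for germs in $y\in\R^{d-1}$. If $\mu(f)\leq d+1$, then $\m^{d+1}\subset I_f$, and both the type of $f$ and the ideal $I_f$ depend only on the jet of $f$ in $\mathcal J$.

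\subsection{The jet of the exponential along a geodesic}

Fix a constant field $G_0$ and a unit covector $p_0$. Let $G$ be close to $G_0$ in $C^r$ norm on a large ball, with $r$ large, and let $p$ be a unit covector for $G$ close to $p_0$. Put $(\bar q,\bar p)=\e^{\vec H_G}(p)$.

We choose affine coordinates $\xi=(\xi',\xi_d)$ centered at $\bar q$, with dual coordinates $\eta=(\eta',\eta_d)$, such that
\begin{equation}\label{E:adapted}
\bar p=\diff\xi_d,\qquad 2H_G(\bar q,\eta)=\eta_1^2+\dots+\eta_{d-2}^2+\eta_d^2 .
\end{equation}
To do so, take for $\diff\xi_{d-1}$ the contact form at $\bar q$ and obtain the other covectors by the Gram--Schmidt process. Locally this choice is analytic in $(\bar q,\bar p,G(\bar q))$.

The points $\e^{t\vec H}(\theta)$, with $t$ near $1$ and $\theta$ a unit covector near $p$, form a Lagrangian submanifold $\Gamma$. By \eqref{E:variation}, $\eta\,\diff\xi=\diff t$ on $\Gamma$. Since $\dot\xi_d=1$ at $(\bar q,\bar p)$, the slice $\Gamma\cap\{\xi_d=0\}$ is a Lagrangian submanifold of the space of $(\xi',\eta')$. For all but finitely many $\beta\in\R$, the functions $y=\eta'+\beta\xi'$ are coordinates on it. We fix a $\beta$ that is suitable for $(G_0,p_0)$, and hence for nearby pairs. Then $(y,\xi_d)$ are coordinates on $\Gamma$. On $\Gamma$ we define
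\[
s=t-\la y,\xi'\ra+\tfrac\beta2|\xi'|^2,\qquad\text{so that}\qquad \diff s=\eta_d\,\diff\xi_d-\la\xi',\diff y\ra .
\]
Finally we set
\[
f(y)=\tfrac12\big(s(y,0)^2-1\big)\in\m^2,\qquad \Psi(G,p)=j^kf\in\mathcal J.
\]
We call $\Psi$ a \emph{jet chart}, and extend it to covectors that are not unit by normalizing them. By the standard theorems on differential equations with parameters, $\Psi$ is $C^1$ in $(G,p)$. It is analytic when $G$ is restricted to polynomials of bounded degree.

\begin{lemma}\label{L:criterion}
The germ of $\E^G$ at $p$ has the type of $f$. It is stable if and only if $\m/I_f$ is spanned over $\R$ by
\begin{equation}\label{E:criterion}
y_1,\ \dots,\ y_{d-1},\qquad \sqrt{1-y_1^2-\dots-y_{d-2}^2}-(1+2f)^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\ell(y,\xi)=s(y,\xi_d)+\la y,\xi'\ra-\frac\beta2|\xi'|^2$ is a generating family of $\Gamma$, and equals $t$ on its critical set. We have $\e^{\vec H}(t\theta)=t\,\e^{t\vec H}(\theta)$, where $t$ acts on the fibers. Hence $F=\ell^2/2$ generates $\e^{\vec H}(T_0^*M)$, and $F(\cdot,0)=\frac12+f$.

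At $\xi=0$ we have $\ell=\sqrt{1+2f}$, $\partial_{\xi_i}F=\ell y_i$ for $i<d$, and $\partial_{\xi_d}F=\ell\,\eta_d(y,0)$. The ideal $I_f$ is generated by the components of $\xi'(y,0)$. Modulo $I_f$ we thus have $\eta'\equiv y$, and the equation $H=1/2$ together with \eqref{E:adapted} gives $\eta_d\equiv(1-y_1^2-\dots-y_{d-2}^2)^{1/2}$. After division by the unit $\ell$, condition \eqref{E:versal} says that $1/\ell$, the $y_i$ and $\eta_d$ span $\mathcal O/I_f$. This is the stated condition.
\end{proof}

We call a jet in $\mathcal J$ \emph{stable} if it satisfies this condition.

\subsection{Perturbations of high order}

Let $\mathcal P_{l_0,l}$ be the space of polynomial fields of quadratic forms whose monomials have weighted degree in $(l_0,l]$.

\begin{lemma}\label{L:submersion}
For every $l_0\geq 0$ there is $l$ such that the differential of $\Psi$ at $(G_0,p_0)$ maps $\mathcal P_{l_0,l}$ onto $\mathcal J$.
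\end{lemma}

\begin{proof}
Let $\gamma_\theta$ be the geodesic of $G_0$ with unit initial covector $\theta$. By Lemma~\ref{L:nilpotent}, for a small $t_0>0$ the pair $(t,\theta)$ is a system of coordinates on a neighborhood of $\gamma_{p_0}(t_0)$. In these coordinates let
\[
\phi=\chi(t)\,w(\theta),
\]
extended by zero. Here $\chi$ is a bump function near $t_0$ with integral $1$, and $w$ is supported near $p_0$ and vanishes at $p_0$ together with its differential. The curve $\gamma_{p_0}$ is injective. So if the supports are small, for $\theta$ near $p_0$ the geodesic $\gamma_\theta$ meets the support of $\phi$ only at times near $t_0$.

Consider $G_\tau=(1-2\tau\phi)G_0$. The function $\phi$ vanishes to second order along $\gamma_{p_0}$, and identically near its ends. Hence $\bar q,\bar p,G_\tau(\bar q)$ and the coordinates $\xi$ do not depend on $\tau$.

We differentiate at $\tau=0$, keeping $y$ fixed and $\xi_d=0$. On unit extremals $\mathcal A=t/2$ and $\delta H=-\phi$. So \eqref{E:variation} gives $\delta t=\la\eta',\delta\xi'\ra+\int\phi$, and therefore
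\[
\delta s=\int\phi=w(\theta(y)),\qquad \delta f=s(y,0)\,w(\theta(y)).
\]
The map $y\mapsto\theta(y)$ is a local diffeomorphism. Thus every element of $\mathcal J$ is obtained for some $w$.

Each field $\phi G_0$ vanishes near $0$. It is therefore a $C^r$ limit of polynomial fields with zero weighted $l_0$-jet: approximate it in $C^{r+l_0}$ by polynomials and subtract their jets. The differential of $\Psi$ is continuous and $\mathcal J$ has finite dimension, which gives the result.
\end{proof}

\subsection{Avoiding singularities at every base point}

\emph{Definable} will mean globally subanalytic. Semialgebraic sets are definable, and so are analytic maps restricted to compact semialgebraic sets. The class is closed under first-order definitions. A definable set is a finite union of smooth manifolds, its dimension obeys the usual formula for fibers, and $\dim(\overline Y\setminus Y)<\dim Y$ for nonempty $Y$. See \cite{D,DM}.

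Fix a semialgebraic set $\mathcal B\subset\mathcal J$ of codimension at least $d$. Let $\mathcal K$ be a compact semialgebraic set of pairs $(G_0,p)$, with $G_0$ constant and $p$ unit for $G_0$, contained in the domain of a jet chart $\Psi$. We say that a smooth field $G$ is \emph{$\mathcal K$-exceptional} if there are sequences $\eps_j\to0^+$ and $p_j$ such that
\[
(G(0),p_j)\in\mathcal K,\qquad \Psi(G^{\eps_j},p_j)\in\mathcal B.
\]

\begin{proposition}\label{P:infinite}
For every integer $c\geq0$ there are $l$ and a definable set $W\subset J^l$ of codimension at least $c$ that contains the $l$-jets of all $\mathcal K$-exceptional fields.
\end{proposition}

\begin{proof}
For $c=0$ take $l=0$ and $W=J^0$. Suppose that $W\subset J^{l_0}$ has been found for $c$.

By Lemma~\ref{L:submersion} and the compactness of $\mathcal K$, there are $l>l_0$ and $\varrho>0$ with the following property. Put $\mathcal P=\mathcal P_{l_0,l}$. Then $\Psi$ is defined, and is a submersion in the directions of $\mathcal P$, at all $(G,p)$ with
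\[
G\in J^l,\qquad (G(0),p)\in\mathcal K,\qquad |G-G(0)|\leq2\varrho.
\]
For $Z\in W$, let $Y_Z$ be the set of $(a,\eps)\in\mathcal P\times(0,1)$ such that $|(Z+a)^\eps-Z(0)|\leq\varrho$ and
\[
\Psi((Z+a)^\eps,p)\in\mathcal B\quad\text{for some $p$ with }(Z(0),p)\in\mathcal K.
\]
These sets form a definable family.

For fixed $\eps$ and $p$, the map $a\mapsto\Psi((Z+a)^\eps,p)$ is a submersion, so the preimage of $\mathcal B$ has codimension at least $d$. The unit covector $p$ has $d-1$ degrees of freedom and $\eps$ has one. Hence $\dim Y_Z\leq\dim\mathcal P$. The points of $\overline{Y_Z}$ with $\eps=0$ are not in $Y_Z$, so they form a set of dimension less than $\dim\mathcal P$. Consequently
\[
W'=\{Z+a\mid Z\in W,\ (a,0)\in\overline{Y_Z}\}
\]
is definable and has codimension at least $c+1$ in $J^l=J^{l_0}\times\mathcal P$.

Now let $G$ be $\mathcal K$-exceptional, and write $j^lG=Z+a$ with $Z=j^{l_0}G\in W$. By \eqref{E:taylor},
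\[
\Psi(G^{\eps_j},p_j)-\Psi((Z+a)^{\eps_j},p_j)=O(\eps_j^{l+1}).
\]
The implicit function theorem applies uniformly on the compact set above. It gives $a_j'\in\mathcal P$ with $a'_j=O(\eps_j^{l+1})$ and
\[
\Psi((Z+a)^{\eps_j}+a_j',p_j)=\Psi(G^{\eps_j},p_j)\in\mathcal B.
\]
The weighted degrees in $\mathcal P$ are at most $l$, so $a_j'=a_j^{\eps_j}$ for some $a_j\in\mathcal P$ with $a_j=O(\eps_j)$. For large $j$ we get $(a+a_j,\eps_j)\in Y_Z$. Thus $(a,0)\in\overline{Y_Z}$, that is, $j^lG\in W'$.
\end{proof}

\begin{proposition}\label{P:avoid}
Let $\mathcal B\subset\mathcal J$ be semialgebraic of codimension at least $d$. For generic $g$, every $q\in M$ and every $\bar\lambda>0$, there is $\eps_0>0$ with the following property. If $(h,\lambda)$ is a unit covector at $q$ with $|\lambda|\leq\bar\lambda$ and $0<\eps<\eps_0$, then the germ of $\E_q$ at $(\eps h,\lambda)$ has the type and the stability of a jet that is not in $\mathcal B$.
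\end{proposition}

\begin{proof}
Cover $M$ by countably many Darboux charts. Cover the set of pairs $(G_0,p)$ by a locally finite family of sets $\mathcal K$ as above. For each $\mathcal K$ apply Proposition~\ref{P:infinite} with $c=d+1$.

The weighted $l$-jet of $G$, after translation of $q$ to $0$, is a surjective linear function of the ordinary $l$-jet of $G$ at $q$, and this function depends smoothly on $q$. So $W$ determines a finite union of submanifolds of codimension greater than $d$ in the jet bundle over the chart. By Thom's transversality theorem, a generic metric avoids all of these countably many submanifolds. It is then not $\mathcal K$-exceptional at any point, for any $\mathcal K$.

Given $q$ and $\bar\lambda$, finitely many sets $\mathcal K$ cover the relevant pairs. We conclude by \eqref{E:dilation} and Lemma~\ref{L:criterion}.
\end{proof}

\section{Stability of the sub-Riemannian caustic}\label{S:stab}

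\subsection{Codimension of the unstable jets}

The last function in \eqref{E:criterion} is determined by the others and by $f$. This is a constraint that general Lagrangian maps do not have. We check that it does not change the expected codimension.

\begin{lemma}\label{L:codim}
Let $\mathcal X\subset\mathcal J$ be a type in \eqref{E:table} of codimension at most $d-1$. The unstable jets of $\mathcal X$ form a semialgebraic set of codimension at least $d$ in $\mathcal J$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the group of $k$-jets of diffeomorphisms of $(\R^{d-1},0)$. Fix $f\in\mathcal X$ and put $A=\m/I_f$. This is a nilpotent algebra of dimension $\mu-1\leq d$. For $\psi\in\mathcal D$, the jet $f\circ\psi^{-1}$ is unstable if and only if some nonzero $\omega\in A^*$ vanishes on $\psi_1,\dots,\psi_{d-1}$ and on
\[
\kappa(\psi)=\sqrt{1-\psi_1^2-\dots-\psi_{d-2}^2}-(1+2f)^{-1/2}.
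\]
The map $\kappa:A^{d-1}\to A$ is polynomial, and $\mathcal D\to A^{d-1}$ is a submersion.

Fix $\omega$. The $\psi_i$ generate the algebra $A$. So if $\ker\omega$ is closed under multiplication, no $\psi\in\mathcal D$ has all its components in $\ker\omega$. Otherwise, by polarization, there is $a\in\ker\omega$ with $\omega(a^2)\neq0$. The coefficient of $\tau^2$ in $\omega(\kappa(\tau a,0,\dots,0))$ is $-\omega(a^2)/2$, so the polynomial $\omega\circ\kappa$ is not zero on $(\ker\omega)^{d-1}$. In both cases the conditions for this $\omega$ have codimension at least $d$ in $\mathcal D$.

Up to scale, $\omega$ depends on $\mu-2$ parameters. Hence, for every $f\in\mathcal X$, the $\psi$ for which $f\circ\psi^{-1}$ is unstable have codimension at least $d-\mu+2$ in $\mathcal D$. Since $(f,\psi)\mapsto(f\circ\psi^{-1},\psi)$ is a semialgebraic bijection of $\mathcal X\times\mathcal D$, the unstable jets have codimension at least $d-\mu+2$ in $\mathcal X$. Finally, $\mathcal X$ has codimension at least $\mu-2$ in $\mathcal J$.
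\end{proof}

\begin{lemma}\label{L:tame}
The jets of tame germs whose type is not listed in Theorem~\ref{T:main}(ii) lie in a semialgebraic subset of $\mathcal J$ of codimension at least $d$.
\end{lemma}

\begin{proof}
A germ of corank $1$ is of type $A_j$ with $j\leq d$, or has $\mu>d$. The latter condition has codimension $d$.

In corank $2$, let $f_3$ and $f_4$ be the terms of degree $3$ and $4$ of the reduced function, with $f_4$ positive definite. If $f_3$ has distinct complex roots, the type is $D_4^\pm$. If $f_3$ is $w_1^2w_2$ or $w_1^3$ in suitable linear coordinates, the type is $D_5$ or $E_6$, because the coefficient of $w_2^4$ is not zero. If $f_3=0$ and $f_4$ has distinct complex roots, the type is $X_9$. These four types have codimension $3,4,5,7$, and they are left out of the list only when this codimension is at least $d$.

There remains the case where $f_3=0$ and $f_4=|w|^4$ in suitable coordinates, which has codimension $9$. Suppose that the jet of order $r-1$ has been reduced to $|w|^4$, with $r\geq5$. A change of variables removes the multiples of $|w|^2$ from the term of degree $r$, and leaves $\mathrm{Re}(\alpha w^r)$ with $\alpha\in\C$. If $\alpha\neq0$ the type is $\widetilde Y_r$. Otherwise two more conditions hold and we continue. So the germs that are not of type $\widetilde Y_r$ for any $r\leq n$ have codimension $\max(9,2n+1)\geq d$.
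\end{proof}

\subsection{Proof of Theorem~\ref{T:main} and Corollary~\ref{C:five}}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:time}(b), the first conjugate covectors of short geodesics at a given point have the form $(\eps h,\lambda)$, with $\eps=t_c(p)$ and $\lambda$ bounded. So Proposition~\ref{P:avoid} applies to them.

For (i), let $\mathcal B$ be the set of degenerate jets that are unstable or do not belong to a type of codimension at most $2n$ in \eqref{E:table}. Since $2n\leq8$, Arnold's classification and Lemma~\ref{L:codim} show that $\mathcal B$ has codimension at least $d$. This proves (i).

For (ii), let $\mathcal B$ be the union of the set given by Lemma~\ref{L:tame} and of the unstable jets of the listed types. These types have codimension at most $2n$, so Lemma~\ref{L:codim} shows again that $\mathcal B$ has codimension at least $d$. At a point of $M\setminus\mathfrak S$ the germs in question are tame by Proposition~\ref{P:tame}. Their jets are not in $\mathcal B$, so they are stable and of a listed type.
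\end{proof}

\begin{remark}
The proof of (i) uses only that $\lambda$ is bounded. In dimension at most $9$ its conclusion therefore holds for all critical covectors $(h,\lambda)$ with $|\lambda|\leq\bar\lambda$ and $h\neq0$ small enough, and not only for the first conjugate ones.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{C:five}]
The first statement is Theorem~\ref{T:main}(i) for $n=2$.

When $b_1>b_2$, the map $L^\circ$ goes from $\C$ to the $2$-dimensional space of traceless quadratic forms. There is one such map for each sign of $\lambda$. Consider the weighted $1$-jets for which $b_1=b_2$ or one of these two maps is not invertible. They form a definable set, since the integrals defining $L$ are elementary. By Proposition~\ref{P:expansion} this set has positive codimension. Thom's theorem, applied in a locally finite family of charts, shows that the corresponding points generically form a stratified subset of codimension $1$.

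Let $q$ be outside this subset. Take a sequence of first conjugate covectors of corank $2$ with $\eps=t_c(p)\to0$. As in the proof of Proposition~\ref{P:tame}, after extraction the corresponding points satisfy $u_0\to0$, $\nu\to2\pi$ and $v\to v_\infty\neq0$. By Proposition~\ref{P:expansion}, the vanishing of the traceless part of the quadratic term of $f$ reads
\[
(4c(v_\infty)+o(1))\big(\la u_0,w\ra^2-\tfrac12|u_0|^2|w|^2\big)+\eps\big(L^\circ(v_\infty)(w)+o(1)\big)=0.
\]
Since $L^\circ(v_\infty)\neq0$, the number $|u_0|$ is of the exact order $\sqrt\eps$. The cubic term of $f$ is then
\[
4c(v_\infty)\la u_0,w\ra|w|^2+o(|u_0|).
\]
For small $\eps$ it has one real root and two nonreal roots, so the type is $D_4^+$.
\end{proof}

\section{Unstable caustics in dimension $11$ and above}\label{S:unstable}

We use the reduction \eqref{E:reduced} with $m=2$, so that $u\in\C^2=\R^4$ and $v\in\R^{2n-4}$. We look for points where the quadratic term of $f$ vanishes, that is, points of corank four. All the points that we construct have $u_0\to0$ and $\nu\to2\pi$ as $\eps\to0$, with $|v|$ near $1$. By Lemma~\ref{L:first} and \eqref{E:dilation}, they correspond to first conjugate points of $G$, along geodesics whose length is of order $\eps$.

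\begin{proposition}\label{P:unstable}
Let $n\geq5$ and $1=b_1=b_2>b_3$. There is a choice of $G^{(1)}$ such that the caustic at $0$ is not stable near its origin, for every field whose normalized weighted $1$-jet has $m=2$ and is close enough to $(b,G^{(1)})$.
\end{proposition}

\subsection{Dimensions $11$ and $13$}

\begin{proof}[Proof of Proposition~\ref{P:unstable} for $n=5,6$]
We use the blow-up of order $\sqrt\eps$ introduced in \cite{S}. Put $u_0=\sqrt\eps\,U$ and $\nu=2\pi+\eps s$. By Proposition~\ref{P:expansion}, the quadratic term of $f$ divided by $\eps$ is a smooth function of $(\sqrt\eps,U,v,s)$. Its value at $\eps=0$ is
\begin{equation}\label{E:quadratic}
4c(v)\la U,w\ra^2+L(v)(w)+s'|w|^2,\qquad s'=2c(v)|U|^2+a(v)-s/4\pi .
\end{equation}
We use $s'$ as a coordinate in place of $s$, and denote by $w_1,\dots,w_4$ the real coordinates of $w$.

Fix a unit vector $v_0$. The space $v_0^\perp$ has dimension $2n-5\geq5$. So we can choose $G^{(1)}$ such that $L(v_0)=-4c(v_0)w_1^2$ and $L$ maps $v_0^\perp$ onto the traceless quadratic forms in $(w_2,w_3,w_4)$. Then \eqref{E:quadratic} vanishes at $U=(1,0,0,0)$, $v=v_0$, $s'=0$.

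At this zero, \eqref{E:quadratic} is a submersion onto the space of quadratic forms. Indeed the derivatives in $U$ give the products $w_1w_j$, the derivative in $s'$ gives $|w|^2$, and the derivatives along $v_0^\perp$ give the remaining five dimensions. The zero therefore persists for nearby $1$-jets and for all small $\eps$.

At the points obtained, $f\in\m^3$ is a germ in four variables, so $\mu\geq2^4=16$. As $d+1\leq14$, they are not stable.
\end{proof}

\subsection{Dimensions $15$ and above}

Now there may be enough parameters to unfold a germ of corank four, and we use a topological obstruction instead.

A cubic form $P$ on $\R^4$ is \emph{nondegenerate} if $0$ is its only complex critical point. The graded pieces $Q_j(P)$ of $\R[w]/I_P$ then have dimensions $1,4,6,4,1$ for $j=0,\dots,4$. Let $f\in\m^3$ have cubic term $P$. The partial derivatives of $P$ form a regular sequence, so $I_P$ is the initial ideal of $I_f$. Hence the space $E_f=\m^3/\m I_f$ depends only on the $4$-jet of $f$, and fits in an exact sequence
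\begin{equation}\label{E:exact}
0\to Q_4(P)\to E_f\to Q_3(P)\to0 .
\end{equation}
The spaces $E_f$ form a vector bundle of rank $5$ over the set of such jets.

\begin{proof}[Proof of Proposition~\ref{P:unstable} for $n\geq7$]
Since $2n-4\geq10$, we can choose $G^{(1)}$ such that $L^\circ$ maps onto the $9$-dimensional space of traceless quadratic forms, and such that $C$ is the cubic of Lemma~\ref{L:cubic}. That lemma gives $V_*\in\R^4$ and $t_0>0$ with the following two properties. The cubics $C_t=C+t\la V_*,w\ra|w|^2$ are nondegenerate for $|t|\leq t_0$. The determinant $D(t)$ of
\begin{equation}\label{E:D}
\R^4\times\R\to Q_3(C_t)\oplus Q_4(C_t),\qquad (V,s)\mapsto\big(\la V,w\ra|w|^2,\ s|w|^4\big),
\end{equation}
computed in a continuous frame, has opposite signs at $t=\pm t_0$. These properties and the surjectivity of $L^\circ$ persist for nearby $1$-jets, and we use nothing else.

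\emph{Step 1: the points of corank four.} Put $u_0=\eps U$ and $\nu=2\pi+\eps s$. The quadratic term of $f$ divided by $\eps$ is smooth at $\eps=0$, where it equals $L(v)(w)+(a(v)-s/4\pi)|w|^2$. This is a submersion in $(v,s)$. Its zeros are parametrized by $v\in N=\ker L^\circ$, and $\dim N=2n-13$.

By the implicit function theorem, for small $\eps$ the quadratic term of $f$ vanishes transversally along a submanifold $Z^\eps$ of $\Lambda^\eps$. It is parametrized by $(U,v)\in\R^4\times N$, with $U$ in a given bounded set and $|v|$ near $1$. We replace the parameter $U$ by $V=4c(v)U+e(v)$. By Proposition~\ref{P:expansion}, on $Z^\eps$ we have
\begin{equation}\label{E:blowup}
\eps^{-4}f(\eps w)=C(w)+\la V,w\ra|w|^2+c(v)|w|^4+O(\eps),
\end{equation}
and the left-hand side is smooth in $(\eps,V,v,w)$ up to $\eps=0$.

\emph{Step 2: a necessary condition for stability.} Fix $\eps>0$. Differentiating $f$ along $Z^\eps$ gives a linear map
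\[
\Theta:TZ^\eps\to E_f.
\]
We claim that $\Theta$ is onto at every stable point. Apply \eqref{E:versal} to the family \eqref{E:reduced}. Any $\phi\in\m^3$ is the sum of an affine function, an element of $\m I_f$, and a real linear combination of the $\partial_{w_i}f$, $\partial_{v_j}\varphi^\eps$ and $\partial_\nu\varphi^\eps$. Up to an affine function, this combination is the derivative $\dot f\in\m^2$ of $f$ along some vector of the space of $(u_0,v,\nu)$. Since $\m I_f\subset\m^3$, it follows that $\phi-\dot f\in\m I_f$ and that $\dot f$ has no quadratic term. The vector is thus tangent to $Z^\eps$, which proves the claim.

For fixed $\eps$, the rescaling in \eqref{E:blowup} does not affect the surjectivity of $\Theta$. From now on we use the rescaled function, so that $E$ and $\Theta$ are continuous up to $\eps=0$.

\emph{Step 3: $\Theta$ is not onto everywhere.} Let $\Sigma$ be the unit sphere of $N$, which has even dimension $2n-14$. We restrict to the points $(V,v)=(tV_*,v)$ with $(t,v)\in[-t_0,t_0]\times\Sigma$. Over this set,
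\[
TZ^\eps=\R^5\oplus T\Sigma,
\]
where the trivial summand is spanned by the $\partial_{V_i}$ and by the radial vector field of $N$. For $\eps=0$, formula \eqref{E:blowup} and the homogeneity of $c$ show that $\Theta$ sends these five vectors to the classes of $w_i|w|^2$ and $-2c(v)|w|^4$.

Orient $E$ by means of \eqref{E:exact} and of the frame used in \eqref{E:D}. Then $\det\Theta|_{\R^5}$ has the sign of $-D(t)$ for $\eps=0$. So, for all small $\eps$, this determinant is positive on one end of $[-t_0,t_0]\times\Sigma$ and negative on the other.

If $n=7$, then $T\Sigma=0$ and the determinant vanishes at some point, where $\Theta$ is not onto. Let $n>7$ and suppose that $\Theta$ is onto everywhere. Then $\ker\Theta$ is an oriented vector bundle over $[-t_0,t_0]\times\Sigma$. At both ends, the projection $\ker\Theta\to T\Sigma$ is an isomorphism. It preserves the orientation at one end and reverses it at the other. The Euler number of $\ker\Theta$ on $\{t\}\times\Sigma$ is thus $2$ at one end and $-2$ at the other. This is impossible, since it does not depend on $t$.

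By Step 2, the manifold $Z^\eps$ contains an unstable point for every small $\eps>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:sharp}}

Take $1=b_1=b_2>b_3>\dots>b_n$, and $G^{(1)}$ as in Proposition~\ref{P:unstable}. Near the corresponding form $G(0)$, the condition $b_1=b_2$ defines a submanifold $\mathcal N$ of codimension $3$ in the space of quadratic forms. Along $\mathcal N$ the normalized coordinates can locally be chosen continuously, because the multiplicities of the $b_j$ are constant. The conclusion of Proposition~\ref{P:unstable} allows small changes of $G^{(1)}$, so we may assume that the image of the linear map $G^{(1)}$ is transverse to $\mathcal N$ at $G(0)$.

Choose a metric on $\Delta$ that equals $G(0)+G^{(1)}$ near the origin of a Darboux chart. For every metric that is $C^1$-close to it, the map $q\mapsto G(q)$ is transverse to $\mathcal N$ near $0$ and meets $\mathcal N$ there. So $\mathfrak S$ contains a nonempty submanifold of codimension $3$ in a small neighborhood of $0$. At all its points the normalized weighted $1$-jet is close to $(b,G^{(1)})$, and Proposition~\ref{P:unstable} applies. \qed

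\appendix
\section{A computational lemma}

In this appendix we write $w=(x_1+iy_1,\,x_2+iy_2)\in\C^2$.

\begin{lemma}\label{L:cubic}
Let
\[
C=(x_1^2+y_1^2)(x_1-3x_2)+(x_2^2+y_2^2)(x_2-3x_1),\qquad \la V_*,w\ra=x_1+x_2 .
\]
For small $t$, the cubic $C_t=C+t\la V_*,w\ra|w|^2$ is nondegenerate, and the determinant of \eqref{E:D} has a simple zero at $t=0$.
\end{lemma}

\begin{proof}
We use the linear coordinates $y_1,y_2$ and
\[
X_1=(1+t)x_1+(t-3)x_2,\qquad X_2=(t-3)x_1+(1+t)x_2.
\]
Then $x_1=\alpha(X_1+rX_2)$ and $x_2=\alpha(rX_1+X_2)$, with $\alpha\neq0$ and $r=(3-t)/(1+t)$. With $\gamma=r^2+2r$ we have
\[
C_t=y_1^2X_1+y_2^2X_2+P,\qquad P=\alpha^2\big(X_1^3+X_2^3+\gamma X_1X_2(X_1+X_2)\big).
\]
Put $P_j=\partial P/\partial X_j$. The ideal $I_{C_t}$ is generated by the $y_jX_j$ and the $y_j^2+P_j$. Splitting the quotient according to the parity in $y_1$ and $y_2$ gives
\[
\frac{\R[X_1,X_2]}{(X_1P_1,X_2P_2)}\ \oplus\ y_1\frac{\R[X_2]}{(X_2^3)}\ \oplus\ y_2\frac{\R[X_1]}{(X_1^3)}\ \oplus\ \R\,y_1y_2 .
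\]
At $t=0$ we have $r=3$, $\gamma=15$ and $P=\alpha^2(X_1+X_2)(X_1^2+14X_1X_2+X_2^2)$. This form has simple roots, none of them on the axes. So $X_1P_1$ and $X_2P_2$ are coprime, the quotient has dimension $9+3+3+1=16$, and $C_t$ is nondegenerate for small $t$.

In the quotient,
\[
|w|^2=x_1^2+x_2^2-P_1-P_2=-2\alpha^2(1+r)\,\Pi,\qquad \Pi=X_1^2+2rX_1X_2+X_2^2 .
\]
The relations $X_1P_1\pm X_2P_2=0$ read
\[
X_1^3+X_2^3=-\gamma X_1X_2(X_1+X_2),\qquad X_1^3-X_2^3=-\tfrac\gamma3X_1X_2(X_1-X_2).
\]
Hence $y_1X_2^2$, $y_2X_1^2$ and $X_1X_2(X_1\pm X_2)$ form a basis of $Q_3$, and
\begin{align*}
y_1\Pi&=y_1X_2^2,&(X_1+X_2)\Pi&=(1-r^2)\,X_1X_2(X_1+X_2),\\
y_2\Pi&=y_2X_1^2,&(X_1-X_2)\Pi&=-\tfrac13(r-1)(r-3)\,X_1X_2(X_1-X_2).
\end{align*}
The determinant of the map $\R^4\to Q_3$ thus has a simple zero at $r=3$, that is, at $t=0$.

It remains to check that $\Pi^2\neq0$ in $Q_4$ at $t=0$. Consider the linear form on binary quartics that takes the values $-35,\,5,\,-3,\,5,\,-35$ on $X_1^4,\,X_1^3X_2,\,\dots,\,X_2^4$. We have $X_1P_1=\alpha^2(3X_1^3+30X_1^2X_2+15X_1X_2^2)$. The form vanishes on the products of this cubic with $X_1$ and with $X_2$, since $-105+150-45=0$ and $15-90+75=0$. By symmetry the same holds for $X_2P_2$, so the form is defined on $Q_4$. Its value on
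\[
\Pi^2=X_1^4+12X_1^3X_2+38X_1^2X_2^2+12X_1X_2^3+X_2^4
\]
is $-70+120-114=-64\neq0$.
\end{proof}

\end{document}
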